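\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\smallskip}

\begin{document}

\title{THE DEGREE NEEDED TO REALISE A KNOT OR LINK\\ AS THE NODAL SET OF A POLYNOMIAL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n$ be the crossing number of a link plus its number of components. We show that the link is the regular zero set on the unit three-sphere of a polynomial in $u$, $v$ and $\overline v$ of degree $O(n^{1/3})$. This order is optimal, even among all polynomial maps $\R^4\to\C$, and every torus knot requires it. If the polynomial also has to be harmonic, then degree $O(n^{1/2})$ suffices, which is optimal up to a factor $\sqrt{\log n}$.
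\end{abstract}

\section{Introduction}

Which links can be cut out of the sphere $S^3=\{|u|^2+|v|^2=1\}\subset\C^2$ by a polynomial equation depends on the kind of polynomial allowed. Holomorphic polynomials give exactly the quasipositive links \cite{Ru1,BO}. Real polynomial maps give all links, even as links of weakly isolated singularities \cite{AK}. Such existence theorems leave open how large the degree has to be. This paper determines its order of growth.

We say that a polynomial map $f:\C^2=\R^4\to\C$ \emph{defines} a link $L$ if $0$ is a regular value of $f|_{S^3}$ and $f^{-1}(0)\cap S^3$ is ambient isotopic to $L$. The intersection of $f^{-1}(0)$ with $S^3$ is then transverse. We call $f$ \emph{semiholomorphic} if it is a polynomial in $u$, $v$ and $\overline v$. Degree always means total degree.

Bode and Dennis \cite{BD} proved that every link is defined by a semiholomorphic polynomial, which can moreover be taken to be harmonic. For the closure $L$ of a braid with $s$ strands and $\ell$ crossings their degree bound is of order $\ell s^2|L|$, where $|L|$ is the number of components. Bode \cite{B} later obtained semiholomorphic polynomials with a weakly isolated singularity, of degree at most $2s\ell(s+1)+1$ for non-trivial knots. Both constructions interpolate the strands of a braid, and both bounds are at least linear in the number of crossings.

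We measure the size of a link by
\[
n=n(L)=\operatorname{cr}(L)+|L|,
\]
where $\operatorname{cr}$ is the crossing number. Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $C$ such that for every link $L$ there is a function $f:\C^2\to\C$ with these properties:
\begin{itemize}
\item $f$ is a semiholomorphic polynomial,
\item $f$ defines $L$,
\item $\deg f\le C\,n(L)^{1/3}$.
\end{itemize}
Conversely, every polynomial map that defines a knot of genus $g$ has degree greater than $(g/8)^{1/3}$. In particular, the order $n^{1/3}$ is optimal.
\end{thm}

For example, the least degree of a polynomial defining the $(p,q)$ torus knot is of order $(pq)^{1/3}$, whereas the familiar equation $u^p=v^q$ has degree $\max\{p,q\}$.

The polynomials in Theorem \ref{main} are not harmonic, and in general they cannot be. Our second result keeps this property as well.

\begin{thm}\label{harm}
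There are absolute constants $C,c>0$ such that every link $L$ is defined by a polynomial $f$ with these properties:
\begin{itemize}
\item $f$ is semiholomorphic,
\item $f$ is harmonic on $\R^4$,
\item $\deg f\le C\,n(L)^{1/2}$.
\end{itemize}
Conversely, for every large $n$ there is a knot of crossing number $n$ for which every such polynomial has degree at least $c\,(n/\log n)^{1/2}$.
\end{thm}

A closed braid has $n\le\ell+s$, so the two theorems replace the bound of \cite{BD} by $O((\ell+s)^{1/3})$ and $O((\ell+s)^{1/2})$ respectively. The lower bound $\deg f\ge s$ in \cite{BD} concerns the construction used there, in which $\deg_uf=s$, and we give up that equality. We have not been able to remove the factor $\sqrt{\log n}$ between the two bounds of Theorem \ref{harm}, and we make no attempt to compute the constants.

The proof of Theorem \ref{main} packs a Seifert surface of unit thickness into a cube of side $O(n^{1/3})$ and then approximates. Quantitative approximation was used for hypersurfaces by Lerario and Stecconi \cite{LS}. The closest earlier work on the packing is that of Diao, Ernst, Por and Ziegler \cite{DEPZ}, who cut a diagram along planar separators and reassemble it as a lattice link of length $O(n\log^5n)$. We use their idea of cutting and reassembling, but we have to control the diameter and the framing and to avoid logarithms, so we give a separate construction. It draws on the circle packing approach to separators \cite{MTTV}, on pants decompositions from quadtrees \cite{Ep} and on recursive circuit layouts \cite{LR}. The proof of Theorem \ref{harm} is different. It uses a variant of Rudolph's braided surfaces and fences \cite{Ru2,Ru3}, presentations of links in books \cite{Cr,Dy}, a theorem of Martin, Savitt and Singer \cite{MSS} on harmonic curves, and local perturbations in the manner of Viro \cite{Vi}.

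Section \ref{poly} derives the upper bound in Theorem \ref{main} from the existence of a suitable smooth function, which is constructed in Section \ref{thick}. Section \ref{harmonic} proves the upper bound in Theorem \ref{harm}. Section \ref{props} contains both lower bounds and some consequences.

\section{Semiholomorphic polynomials of small degree}\label{poly}

Unless we say otherwise, the letters $C,c$, the symbol $O(\cdot)$ and the word ``bounded'' refer to absolute constants. Replacing $v$ by $\overline v$ mirrors the nodal set and preserves our classes of polynomials, so orientation conventions play no role. We write $\sigma(A)$ for the smaller of the two singular values of a linear map $A:\R^3\to\C$. We often use the standard fact that the zero sets of a smooth family of maps on a compact manifold are isotopic if all zeros are regular.

\subsection{Ribbon diagrams and thick functions}

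A \emph{ribbon diagram} is a diagram of a spatial graph of valence at most three. Its \emph{surface} is the thickening of the graph with the blackboard framing.

\begin{lemma}\label{ribbon}
The link $L$ bounds the surface of a ribbon diagram with $O(n)$ vertices and crossings.
\end{lemma}

\begin{proof}
Apply Seifert's algorithm to a minimal diagram. This gives $O(n)$ discs and bands. Shrink each disc to a narrow strip that follows its boundary, apart from a short arc, and meets all its bands. The result is a thickened graph of valence at most three whose projection has $O(n)$ vertices, crossings and half twists. Turn over every vertex that faces downwards, at a bounded cost in crossings and half twists. As the surface is oriented, each edge now has an even number of half twists. Collect them and replace each full twist by a curl.
\end{proof}

The next statement is proved in Section \ref{thick}. We use coordinates $(X,Y,Z)$ on $\R^3$.

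\begin{prop}\label{thickprop}
There is a smooth function $\Phi:\R^3\to\C$ with zero set isotopic to $L$ such that
\begin{enumerate}
\item $\Phi$, $D\Phi$ and $D^2\Phi$ are bounded, and $|\Phi|+\sigma(D\Phi)\ge c$,
\item $\Phi=1$ for $X\le10$ and outside a ball of radius $O(n^{1/3})$ about the origin,
\item on $\{X\le20\}$ the function $\Phi$ does not depend on $L$, and its zero set there is a single planar arc.
\end{enumerate}
\end{prop}

\subsection{Polynomial approximation}

We need a form of Jackson's theorem (cf.\ \cite{Ra}). All norms are supremum norms.

\begin{lemma}\label{jackson}
For every $G\in C^2(S^3,\C)$ and $d\ge1$ there is a polynomial $H$ in $u,\overline u,v,\overline v$ of degree at most $d$ with
\[
\|G-H\|\le\frac Cd\|DG\|,\qquad \|D(G-H)\|\le\frac Cd\bigl(\|DG\|+\|D^2G\|\bigr).
\]
\end{lemma}

\begin{proof}
Regard $S^3$ as the unit quaternions and let $\vartheta(y)$ be the distance from $y$ to $1$. Put $p=\lfloor d/3\rfloor+1$, and let $K$ be the multiple of $(\sin(p\vartheta/2)/\sin(\vartheta/2))^6$ with integral one. It is a polynomial of degree at most $d$ in $\cos\vartheta=\re y$. The volume element is proportional to $\sin^2\vartheta\,d\vartheta$, so $\int\vartheta K=O(1/d)$. Hence the polynomial
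\[
H(x)=\int G(yx)K(y)\,dy=\int G(y)K(y\overline x)\,dy
\]
satisfies the first estimate. The second follows because $G\mapsto H$ commutes with left-invariant vector fields.
\end{proof}

Put $P=1-u-v$. Its zero set on $S^3$ is a regular round circle through $(1,0)$. Fix a closed neighbourhood $B\subset\{|u|>1/2\}$ of this point in $S^3$ on which $\re P$, $\im P$ and a third function are coordinates identifying $B$ with a cube $[-\kappa,\kappa]^3$.

\begin{lemma}\label{approx}
There are an integer $d=O(n^{1/3})$, a smooth function $G$ supported in the interior of $B$ and a polynomial $H$ of degree at most $d$ such that
\begin{enumerate}
\item the zero set of $P+u^2G$ is the connected sum, formed inside $B$, of $L$ and the circle $P=0$,
\item with $H_s=(1-s)G+sH$, all zeros of $P+u^2H_s$ on $S^3$ are regular for $s\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Magnify the coordinates on $B$ by a factor $N=O(n^{1/3})$, so that $NP=X+iY=:\zeta$. Take $N$ so large that $\Phi-1$ is supported well inside the cube. Let $\chi$ be a fixed cutoff function on $B$ that equals $1$ on the middle half and $0$ near the boundary. Let $\psi>0$ be smooth with $\psi(r)=1$ for $r\le1$ and $\psi(r)=1/r$ for $r\ge2$. Put
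\[
F=\zeta\,\bigl(1-\chi+\chi\psi(|\zeta|)\bigr)\,\Phi .
\]
In the magnified coordinates $\zeta=O(N)$ and $D^j\chi=O(N^{-j})$, so the factor in front of $\Phi$ has bounded first and second derivatives. It equals $\zeta$ for $|\zeta|\le1$, is bounded away from zero elsewhere, and has modulus one wherever $\Phi\ne1$. Hence $DF$ and $D^2F$ are bounded and $|F|+\sigma(DF)\ge c$. The zero set of $F$ consists of the $Z$-axis and $L$, and the plane $X=5$ separates them.

We join these by an oriented band inside a fixed ball in $\{X<20\}$. The new tangle in this ball is again the regular zero set of a function with the same values near the boundary. Indeed, the argument of the boundary values represents the restriction of the linking class of the tangle, so it extends over the complement. By Proposition \ref{thickprop}(3) this modification of $F$ does not depend on $L$, and the estimates persist.

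Extend $F$ by $NP$ outside $B$ and define $G$ by $F/N=P+u^2G$. In the metric of $S^3$ we have $\|DG\|\le C$, $\|D^2G\|\le CN$ and
\[
N|P+u^2G|+\sigma\bigl(D(P+u^2G)\bigr)\ge c .
\]
Take $H$ from Lemma \ref{jackson}. Replacing $G$ by $H_s$ changes the left side by $O(N/d)$, so it is enough to let $d$ be a large constant multiple of $N$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

On $S^3$ we have $u\overline u=1-v\overline v$. Thus $u^d(P+u^2H)$ agrees there with a semiholomorphic polynomial. However, it vanishes to high order on the circle $u=0$, and we have to remove these extra zeros. For small $\delta>0$ put
\[
\alpha=u-\delta(1-u),\qquad\beta=u+\delta(1-u),\qquad
f_s=(1-u)\alpha^d-v\beta^d+u^{d+2}H_s .
\]
On $S^3$ the function $f_1$ agrees with a semiholomorphic polynomial of degree at most $2d+2$. We show that it defines $L$. In this subsection constants may depend on $d$, $G$ and $H$, but not on $\delta$ or $s$.

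Let $R(u)=(1-u)(\alpha/\beta)^d$ and $\Delta=|u|^2-\re u$. Then $|\alpha|^2-|\beta|^2=4\delta\Delta$ and
\begin{equation}\label{sign}
|R|^2+|u|^2-1=|1-u|^2\bigl(|\alpha/\beta|^{2d}-1\bigr)+2\Delta .
\end{equation}
The two terms on the right never have opposite signs, and both vanish when $\Delta=0$. Therefore the zero set $U$ of $(1-u)\alpha^d-v\beta^d$ on $S^3$ is the graph $v=R(u)$ over the circle $\Delta=0$. The height function $\re u$ has only one local maximum on $U$, so $U$ is an unknot.

\begin{lemma}\label{regular}
If $\delta$ is small, all zeros of $f_s$ on $S^3$ are regular for $s\in[0,1]$.
\end{lemma}

\begin{proof}
First consider a zero with $|u|\le\eta$, where $\eta$ is small and independent of $\delta$. We have $\max\{|\alpha|,|\beta|\}\ge\max\{|u|,\delta|1-u|\}$, so the equation $f_s=0$ gives $|\alpha/\beta|=1+O(\eta)$. In particular $|\beta|\ge\frac12\max\{|u|,\delta\}$. Write
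\[
f_s/\beta^d=R(u)-v+E,\qquad E=u^2(u/\beta)^dH_s .
\]
Since $(u/\beta)'=\delta/\beta^2$, at our zero $E=O(|u|^2)$ and $DE=O(|u|)$. Hence the left side of \eqref{sign} is $O(|u|^2)$. It follows that $\Delta$ and $\re u$ are $O(|u|^2)$, and so
\[
\alpha\beta=u^2-\delta^2(1-u)^2=-(|u|^2+\delta^2)(1+O(\eta)).
\]
Both terms in
\[
\frac{R'}{R}=-\frac1{1-u}+\frac{2d\delta}{\alpha\beta}
\]
therefore have negative real part. As $|R|=1+O(\eta)$, we get $|R'|\ge1/2$. In the coordinates $(u,\arg v)$ the derivative of $f_s/\beta^d$ in the $u$-directions is $R'\,du+O(\eta)$. This is invertible for small $\eta$.

Now fix $\eta$. On $\{|u|\ge\eta\}$ the functions $f_s/u^d$ converge in $C^1$ to $P+u^2H_s$ as $\delta\to0$, uniformly in $s$. So Lemma \ref{approx} covers the remaining zeros.
\end{proof}

Thus $f_1$ and $f_0$ have isotopic zero sets. Outside $B$ the zero set of $f_0$ is $U\setminus B$. On $B$ the function $f_0/u^d$ converges to $P+u^2G$ as $\delta\to0$, and $U\cap B$ converges to the trivial arc $P=0$. By Lemma \ref{approx}(1) the zero set of $f_0$ is the connected sum of $U$ and $L$, which is $L$. This proves the upper bound in Theorem \ref{main}, given Proposition \ref{thickprop}.

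\section{Finding thick functions}\label{thick}

In this section we prove Proposition \ref{thickprop}. Take the diagram from Lemma \ref{ribbon} and regard its crossings as vertices. Attach a pendant edge with free end $p_*$, and subdivide edges until there are no loops or multiple edges. We obtain a graph $\Gamma\subset S^2$ of valence at most four with $n_0=O(n)$ vertices, and we may assume $n_0\ge4$.

We cut the sphere into pairs of pants, build each of them in a cube of its own, and join the cubes by tubes. The cubes and tubes form a tree. For this reason the way in which the tubes are routed and twisted will not affect the link type.

\step{Step 1: Cutting the sphere}

For a curve $\gamma$ let $k_\gamma=|\gamma\cap\Gamma|$.

\begin{lemma}\label{pants}
There are $2n_0-3$ disjoint simple closed curves transverse to $\Gamma$ that cut $S^2$ into small discs about the vertices and pairs of pants, such that $\Gamma$ meets each pair of pants in essential arcs and $\sum_\gamma k_\gamma^{7/4}=O(n)$.
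\end{lemma}

\begin{proof}
Extend $\Gamma$ to a triangulation and apply Koebe's circle packing theorem \cite{Ko}. After a homeomorphism of the sphere, the vertices are the centres of discs in $[0,1]^2$ with disjoint interiors, and each edge consists of two radii.

Choose $\xi$ uniformly at random in $[0,1]^2$. Bisect the square $\xi+[-1,1]^2$ repeatedly, alternating between vertical and horizontal cuts, and call the resulting rectangles \emph{cells}. A cell $Q$ of generation $i$ has sides comparable to $s_Q=2^{-i/2}$. Almost surely no centre lies on the boundary of a cell. For every set of at least two centres that is the set of centres in some cell, choose one such cell. These sets and the singletons form a binary tree with $n_0$ leaves.

Our curves are small circles about the vertices and the boundaries of the chosen cells, shrunk slightly to make them disjoint and transverse to $\Gamma$. The two children of the root give parallel curves on the sphere. We discard one of them that is not a leaf, and also the root. The complementary regions are then discs and pairs of pants.

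Among the discs that meet $\partial Q$, let $k_{Q,0}$ count those of radius at least $s_Q$. For $j\ge1$ let $k_{Q,j}$ count those with radius in $[2^{-j}s_Q,2^{1-j}s_Q)$. The curve belonging to $Q$ meets $\Gamma$ at most $8\sum_jk_{Q,j}$ times, and comparing areas gives $k_{Q,j}=O(2^j)$. For fixed $j\ge1$ a given disc can be counted in at most two generations, and for boundedly many cells of each. It is counted at all with probability $O(2^{-j})$. Hence, summing over the chosen cells,
\[
\mathbb E\sum_Qk_{Q,j}^{7/4}\le C\,2^{3j/4}\,\mathbb E\sum_Qk_{Q,j}\le C\,n\,2^{-j/4}.
\]
This also holds for $j=0$, because fewer than $n_0$ cells were chosen. Minkowski's inequality now gives $\mathbb E\sum_\gamma k_\gamma^{7/4}=O(n)$, and we fix a good $\xi$.

If a pair of pants contains an inessential arc of $\Gamma$, push the adjacent curve across an innermost one, and repeat. This only decreases the numbers $k_\gamma$. The small circles are not affected, since $\Gamma$ has no loops.
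\end{proof}

\step{Step 2: Building the junctions}

A \emph{wire} is a smooth embedding $\omega:\{a^2+b^2\le1\}\times I\to\R^3$, with $I$ an interval, such that $D\omega$, $(D\omega)^{-1}$ and $D^2\omega$ are bounded. Its \emph{core} $a=b=0$ is framed by $\partial_b\omega$.

We fold $k$ parallel wires into a cross-section of area $O(k)$ as follows. A sequence of points $(x_i,z_i)$ with $x_1<\dots<x_k$ is a \emph{pleated configuration} if it can be divided into runs of consecutive points, called \emph{pleats}, with two properties. In each pleat the $z_i$ are monotone with steps of at least $1/3$. Consecutive pleats are separated by a horizontal gap of at least $1/3$. A square of side $\lceil\sqrt k\,\rceil$ contains a pleated configuration of $k$ points, and the reflection of a pleated configuration in a vertical line is pleated.

\begin{lemma}\label{motion}
Any two pleated configurations of $k$ points in a square of side $W\ge1$ are joined by a smooth motion $(x_i(y),z_i(y))$, $0\le y\le W$, inside a concentric square of side $O(W)$. The motion is stationary near its ends and has bounded first and second derivatives. Throughout it, $x_1<\dots<x_k$ and the points are at least $1/3$ apart.
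\end{lemma}

\begin{proof}
Each configuration has $O(W)$ pleats of $O(W)$ points. The configurations with given pleats and given directions of monotonicity form a convex set, so we may move linearly between them. By spreading both configurations horizontally we make both pleated with respect to the common refinement of the two divisions. This still has $O(W)$ parts.

It remains to reverse the direction of some pleats. Give each pleat a vertical lane of width $4$ containing a translate of the track
\[
t\mapsto\bigl(\arctan t,\,-\sqrt{1+t^2}\bigr).
\]
Points of the track whose parameters differ by at least $1$ are more than $1/3$ apart. Move each pleat linearly to consecutive integer parameters on the rising or the falling half of its track. Slide the pleats that have to be reversed over the top to the other half, and finish with a linear move. There are boundedly many stages, and in each a point travels a distance $O(W)$. We give each stage a fixed fraction of the time.
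\end{proof}

Such a motion gives disjoint wires $(a,b,y)\mapsto(x_i(y)+a/10,\;y,\;z_i(y)+b/10)$. Their framings are vertical and their cores have disjoint projections to the $xy$-plane.

For each curve $\gamma$ from Lemma \ref{pants} choose a base point off $\Gamma$ and an orientation. This orders the points of $\gamma\cap\Gamma$. Let $A_\gamma$ be a square of side $w_\gamma=1+\lceil\sqrt{k_\gamma}\,\rceil$. Fix a pleated configuration of $k_\gamma$ points at distance at least $1/2$ from $\partial A_\gamma$, and a smooth arc $\kappa_\gamma\subset A_\gamma$ through these points that is a graph over the $x$-direction. A \emph{tube} for $\gamma$ is an embedding of $A_\gamma\times I$ obtained by carrying $A_\gamma$ along a curve, perpendicular to it, with bends and twists taken from finitely many gentle models scaled by at least $w_\gamma$. The constant configuration gives $k_\gamma$ wires in the tube, whose cores lie on the strip $\kappa_\gamma\times I$.

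Now let $\mathcal P$ be one of the pairs of pants, and let $W$ be the largest $w_\gamma$ among its boundary curves. The arcs of $\Gamma\cap\mathcal P$ fall into at most three parallel families. Splitting these at the base points gives at most six \emph{bundles}, each inside a rectangle that avoids the base points. Up to orientation-preserving homeomorphism there are finitely many possibilities for $\mathcal P$ with its rectangles and base points.

For each possibility we fix a smooth drawing in the $xy$-plane. In it, each boundary curve contains a long straight segment, the \emph{port}, which misses the base point and is one side of a rectangular collar of depth one. The bundles are carried by disjoint strips of width one, which leave the opposite sides of the collars at right angles. We scale this drawing by $W$.

Over each strip we run the wires of its bundle in a constant pleated configuration, with $z$ vertical. The configurations that arrive at one collar together form a pleated configuration. Over the collar, Lemma \ref{motion} turns it into the configuration of $A_\gamma$, which stands upright on the port. The cores project to a copy of $\Gamma\cap\mathcal P$ without crossings. They therefore lie on the graph of a smooth function over $\mathcal P$, which we choose to agree with $\kappa_\gamma\times I$ at each port. The vertical framings are transverse to this graph.

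Finally, we continue each $A_\gamma$ by a tube that leads into the complement of $\mathcal P$, then upwards, and then to the centre of a face of a surrounding cube. The three tubes use different faces and follow scaled copies of fixed curves. We call the result the \emph{junction} of $\mathcal P$. Its cube has side $O(W)$. The graph together with the three strips is a surface $\Sigma_{\mathcal P}$ isotopic to a planar domain.

For a disc about a vertex we have $k_\gamma\le4$, so finitely many junctions suffice. In each of them the vertex is the centre of a ball, which $\Sigma_{\mathcal P}$ meets in an equatorial disc and on which the wires end in a fixed position.

\step{Step 3: Packing the junctions}

Let $T$ be a tree of valence at most three. We allow up to two \emph{loose} edges, which have only one end and count towards the valence. Each node $p$ has a size $r_p\ge1$. Each edge $e$ has a radius $\rho_e$ that is at most half the size of any of its ends. The \emph{weight} of $T$ is $V=\sum_pr_p^{7/2}$.

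A \emph{layout} of $T$ in a box consists of disjoint cubes of sides $r_p$ and an axis-parallel polygonal path for each edge. The paths leave the cubes perpendicularly at the centres of prescribed faces, different faces being used for different edges. Loose paths end at the centres of different faces of the box. The corners of the path of $e$ are at least $\rho_e$ from each other and from its ends. The $\rho_e$-neighbourhoods of the paths, cut off at the ends, are disjoint embedded tubes inside the box and outside the cubes.

\begin{lemma}\label{pack}
The tree $T$ has a layout in a cube of side $O(V^{1/3})$.
\end{lemma}

\begin{proof}
Put $\phi(V)=KV^{2/7}$ and $\lambda(V)=K'(2-V^{-1/21})$, with large constants $K,K'$. We prove by induction that for all positive $a,b,c$ with $abc=V$ there is a layout in the box with sides
\[
\lambda(V)a+\phi(V),\qquad\lambda(V)b+\phi(V),\qquad\lambda(V)c+\phi(V).
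\]
A layout extends to any larger concentric box by prolonging the loose paths. In particular the case of one node is clear.

Otherwise $V\ge2$. Assume $a\ge b\ge c$ and put $\rho=V^{2/7}$, which bounds all sizes and radii. Choose a node $p$ such that each component of $T-p$ has weight at most $V/2$. If there are two loose edges, let $p'$ be the median of their ends and $p$, and otherwise let $p'=p$. Deleting $p$ and $p'$ leaves at most five subtrees, each of weight at most $V/2$ and with at most two loose edges. Together with $p$ and $p'$ this makes at most seven parts, of weights $V_i$. Each part has a layout in a box with sides
\[
\lambda(V/2)\,aV_i/V+\phi(V/2),\qquad\lambda(V/2)b+\phi(V/2),\qquad\lambda(V/2)c+\phi(V/2).
\]
For the subtrees this holds by induction. For $p$ and $p'$, which may have three loose edges, it holds because $\phi(V/2)\ge\rho$.

There are finitely many patterns in which faces of these boxes may have to be joined. For each pattern fix a model layout with radii $1$. In it the parts are equal cubes in a row along the axis of a box, and the loose edges of $T$ end at the centres of the two end faces. Let $K_0$ bound the sides of all models. Scale the model by $\rho$. Then stretch each coordinate affinely on the extents of the cubes, and not at all elsewhere, so that the cubes become our boxes. If $\phi(V/2)\ge K_0\rho$, this stretching decreases no distances. It preserves axis-parallel paths and all the face centres in use. We obtain a layout of $T$ in a box with sides at most
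\[
\lambda(V/2)a+7\phi(V/2)+K_0\rho,\quad\lambda(V/2)b+\phi(V/2)+K_0\rho,\quad\lambda(V/2)c+\phi(V/2)+K_0\rho .
\]
Take $K=6K_0$, so that $\phi(V/2)\ge K_0\rho$ and $\phi(V/2)+K_0\rho\le\phi(V)$. Since $a\ge V^{1/3}$,
\[
\bigl(\lambda(V)-\lambda(V/2)\bigr)a\ge K'(2^{1/21}-1)V^{2/7}\ge7\phi(V)
\]
for large $K'$. This completes the induction.
\end{proof}

We apply the lemma to the tree whose nodes are the regions from Step 1 and whose edges are the curves. We omit the disc about $p_*$, which leaves one loose edge. We take $\rho_\gamma=100w_\gamma$ and enlarge the junction cubes by a bounded factor where necessary. Then
\[
V=O\Bigl(\sum_\gamma w_\gamma^{7/2}\Bigr)=O(n).
\]
Put the junctions into their cubes and run a tube along each path, rounding its corners. The orientation of $\gamma$ is the boundary orientation for one of its two regions and the opposite one for the other. Hence the two copies of $A_\gamma$ match after the tube is twisted by a multiple of a right angle.

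Place the whole cube in $\{X\ge30\}$, with the loose edge leaving along the $X$-axis. Continue its single wire in a fixed way to a ball for $p_*$ near $(15,0,0)$. Everything now lies within distance $O(n^{1/3})$ of the origin.

\step{Step 4: The function and its link type}

The surfaces $\Sigma_{\mathcal P}$ and the strips in the tubes form an oriented surface $\Sigma$. It is a copy of $S^2$ with a small disc removed about each base point, and the cores of the wires form the copy of $\Gamma$ in it.

Call a surface \emph{flat} if it lies on an embedded sphere in $S^3$. Each $\Sigma_{\mathcal P}$ is flat. The cubes and tubes on the two sides of a given tube form two disjoint balls, so that tube exhibits $\Sigma$ as a boundary connected sum. As for connected sums of links, the boundary connected sum of two oriented surfaces along given boundary components depends only on the isotopy classes of the summands. Two flat summands can be placed side by side in a plane with these components outermost, so their sum is flat. By induction $\Sigma$ is flat. Its embedding therefore extends to $S^2$ and is isotopic in $S^3$ to the standard one.

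Take the ribbon $\{|a|\le1/2,\ b=0\}$ in each wire. In each vertex ball insert the corresponding piece of the surface of the ribbon diagram: an end, a plain ribbon, a trivalent vertex or two crossing ribbons. The framings are positively transverse to $\Sigma$. So the resulting surface $S$ is isotopic to the surface of the diagram, and $\partial S$ is isotopic to $L$.

Fix a smooth non-increasing function $\chi$ with $\chi(0)=1$, $\chi(1/4)=1/2$, $\chi'(1/4)<0$ and $\chi=0$ near $1$. On each wire put
\[
\Phi=1-\chi(a^2+b^2)\,(2-ib).
\]
This is even in $a$, so it does not depend on the direction in which the wire is traversed. It vanishes, regularly, exactly at $b=0$, $a=\pm1/2$. In each of the finitely many kinds of vertex ball we extend $\Phi$ by the same formula. There $b$ is a signed height above $S$, and the factor $\chi$ is a bump function that cuts out $\partial S$ transversely at level $1/2$. Elsewhere we put $\Phi=1$. The wires are disjoint and satisfy uniform bounds, so $\Phi$ has all the properties in Proposition \ref{thickprop}. \qed

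\section{Harmonic polynomials of small degree}\label{harmonic}

A semiholomorphic polynomial is harmonic exactly when it is a sum of monomials $u^jv^k$ and $u^j\overline v^{\,k}$. We first encode $L$ in an array of size $O(\sqrt n)\times O(\sqrt n)$, and then realise such arrays by interpolation.

\subsection{Fences}

Two disjoint sets of integers \emph{cross} if there are $i<j<i'<j'$ with $i,i'$ in one and $j,j'$ in the other. An $m\times M$ \emph{fence} consists of posts and rails in the array $\{1,\dots,m\}\times\{1,\dots,M\}$. A \emph{post} is a non-empty set of cells in one column. A \emph{rail} is a pair of cells in one row, both belonging to posts, together with a sign. Posts in one column must be disjoint and non-crossing, and so must rails in one row.

The \emph{surface} of the fence is built as follows. A post in column $j$ gives a comb-shaped disc in the half-plane $\{x=j,\ z\le0\}$, with a tooth ending at $(j,k,0)$ for each of its cells. A rail in row $k$ gives a band that joins its two teeth along an arc in $\{y=k,\ z\ge0\}$, with a half twist of the given sign. The non-crossing conditions allow us to make all these disjoint. Rudolph's braided surfaces \cite{Ru2,Ru3} are the case of one post per column and one rail per row.

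\begin{lemma}\label{fence}
The link $L$ bounds the surface of an $m\times M$ fence with $m,M=O(\sqrt n)$.
\end{lemma}

\begin{proof}
Call a ribbon diagram \emph{rectilinear} if it consists of horizontal and vertical segments, the horizontal ones pass over the vertical ones and end on vertical ones, and every trivalent vertex has the shape $\vdash$. Its vertical segments are the posts of a fence and its horizontal segments are the rails. To choose the signs, lay each post flat as a narrow strip to the left of its column. A rail then leaves its left post flat and folds over its right post, which it meets at an end. Sliding the rail around that end turns the fold into a half twist, and one of the two signs cancels it. With these signs the surface of the fence is the surface of the diagram. Moreover, a family of disjoint caps (or cups) drawn at slightly different heights can share one row: rotate them into the vertical half-plane.

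Take the diagram from Lemma \ref{ribbon}, and a spanning tree of a connected plane graph with the same vertices and crossings that contains it. The boundary of a neighbourhood of this tree meets the diagram $O(n)$ times, and we can push it through all vertices and crossings. So after an isotopy of the sphere the diagram consists of $O(n)$ \emph{pieces} on a horizontal line, whose legs are joined by disjoint arcs above and below the line. A piece is a vertex, a crossing or a point of an edge. There are finitely many kinds, and for each we fix a rectilinear drawing with vertical legs.

Cut the line into $r=O(\sqrt n)$ \emph{blocks} of $O(\sqrt n)$ pieces. Stack the blocks above each other in a common range of $O(\sqrt n)$ columns. The line becomes a sawtooth, with the upper arcs on its left and the lower arcs on its right. We describe how to draw the upper arcs. The lower ones are drawn in the same way after a half turn of the plane.

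Arcs with both ends in one block become caps in a single row above that block. We group the other arcs into bundles according to the two blocks they join. The bundles are the edges of an outerplanar graph on the blocks, so there are at most $2r$ of them. Above each block we go through the remaining legs from left to right, one bundle at a time, using two new rows for each. Since the arcs are disjoint, the bundles that arrive from lower blocks come first, the nearest first, and those that leave for higher blocks follow, the farthest first.
\begin{itemize}
\item An arriving bundle is joined by nested caps to its \emph{long posts}, which come up on the far left.
\item A leaving bundle goes left by nested caps into an auxiliary range of $O(\sqrt n)$ columns, then down one row, and then left by nested cups to its long posts. These are placed to the right of the long posts already present.
\end{itemize}
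No crossings are created. We obtain a rectilinear drawing of the diagram, and hence a fence, with $O(\sqrt n)$ rows.

Only the long posts use too many columns. Each has just two teeth, and the row intervals of different bundles are disjoint or strictly nested. Make each long post a thin U whose depth equals its length. Then posts of different bundles have disjoint projections to the $yz$-plane. We can therefore slide all bundles in the $x$-direction into one range of $O(\sqrt n)$ columns. Each drags along its rails, which have their rows to themselves.
\end{proof}

\subsection{Book links}

Consider the $2m$ \emph{pages} $\Pi_j=\{\arg u=\pi j/m\}\subset S^3$. They are discs with common boundary $u=0$. On this circle mark $2M$ points $b_1^-,b_1^+,\dots,b_M^-,b_M^+$ in this cyclic order. In each even page join the marked points by an arbitrary non-crossing matching. In each odd page join $b_k^-$ to $b_k^+$ for all $k$. This gives a graph with $2m$ edges at each marked point. Resolve each marked point by an arbitrary non-crossing matching of these edges, drawn in a small disc transverse to the circle $u=0$. We call the result a \emph{book link} of size $(m,M)$.

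\begin{lemma}\label{book}
The boundary of the surface of an $m\times M$ fence is a book link of size at most $(m,M)$.
\end{lemma}

\begin{proof}
Delete empty columns. Add each unoccupied cell to the post of a neighbouring cell in its column. This only adds teeth and does not change the surface up to isotopy. Let $\arg u$, $\arg v$ and $\log|v/u|$ play the roles of $x$, $y$ and $z$.

In $\Pi_{2j}$ draw the boundaries of the combs of column $j$, with the two sides of the tooth in row $k$ ending at $b_k^\pm$. At every marked point first match page $2j$ with page $2j+1$ for all $j$. The resulting link is the boundary of the combs, with each tooth prolonged by a flap that bends over into the next page.

For a rail in row $k$ between columns $j<j'$, replace the pairs $\{2j,2j+1\}$ and $\{2j',2j'+1\}$ at $b_k^+$ by $\{2j,2j'+1\}$ and $\{2j+1,2j'\}$. This attaches a band, lying in the transverse disc, to the sides of the two flaps. When the flaps are straightened it becomes a band with one half twist. The same change at $b_k^-$ gives its mirror image, so both signs are available. The matchings remain non-crossing because the rails are.
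\end{proof}

\subsection{The proof of Theorem \ref{harm}}

We show that every book link of size $(m,M)$ is defined by a harmonic semiholomorphic polynomial of degree at most $2(m+M)$. By Lemmas \ref{fence} and \ref{book} this gives the upper bound in Theorem \ref{harm}. We choose three small parameters $\mu$, $\nu$ and $\lambda$, in this order. Constants may now depend on the book link, and on those parameters that have already been fixed.

We use the following result of Martin, Savitt and Singer \cite[Theorem 3.1]{MSS}, stated after a linear change of variable. Given $a\ne0$ and a non-crossing matching of the $2p$ rays $\re(az^p)=0$, there is a complex polynomial $q(z)=az^p+\dots$ of degree $p$ such that the curve $\re q=0$ is non-singular and its components join these directions according to the matching.

Put $q^\mu(z)=\mu^pq(z/\mu)$ and $\varrho=|z|+\mu$. Then $|\re q^\mu|+\varrho\,|\nabla\re q^\mu|\ge c\varrho^p$. A linear homotopy therefore gives the following stability statement.
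\begin{quote}
(S) Suppose that $g_\mu-\re q^\mu$ is $O(\varrho^{p+1})$ and has gradient $O(\varrho^p)$. Then on a sufficiently small fixed disc, and for all sufficiently small $\mu$, the zeros of $g_\mu$ are regular and form the given matching.
\end{quote}

\step{Step 1: The matchings in the pages}

Write $v=\nu w$, $w^M=x+iy$, $\theta=\arg u$ and $\varphi=\arg w$. Associate $b_k^\pm$ with the direction $\varphi=(2\pi k\pm\pi/2)/M$. Let $q_j$ be a monic polynomial of degree $M$ that realises the matching in $\Pi_{2j}$. Let $\ell_j$ be the Lagrange polynomial of degree $m-1$ that is $1$ at $e^{2\pi ij/m}$ and $0$ at the other $m$th roots of unity. Put
\[
E=\sum_j\ell_j(u)\,\re\bigl(q_j^\mu(w)-w^M\bigr),\qquad J=1+\tfrac i2y+E,\qquad f_*=u^mJ+x-1 .
\]
For $|u|\le1$ the function $E$ and its derivatives in $\theta$ and $\varphi$ are $O(\mu(1+|w|^M))$.

It follows that $|J|<|x|-1$ whenever $|x|\ge4+|y|$. So all zeros of $f_*$ on $S^3$ lie in the region $\mathcal R=\{|x|<4+|y|\}$. On a slightly larger region, $J/(1+iy/2)$ is within $O(\mu)$ of $1$, and its angular derivatives are $O(\mu)$. Thus
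\[
(u,w)\mapsto\bigl(u\,e^{i(\arg J)/m},\,w\bigr),
\]
with $\arg J$ cut off outside $\mathcal R$ by a function of $w$, is a diffeomorphism of $S^3$ isotopic to the identity. We take the pages $\Pi_j$ with respect to these new coordinates and parametrise them by $w$. The zeros of $f_*$ lie in the pages, and in $\Pi_j$ they are the zeros of the real function
\[
g_j=x-1+(-1)^j|u|^m|J| .
\]
For $u\ne0$, a regular zero of $g_j$ is a regular zero of $f_*$.

Fix $R_0$ such that $|y|\ge100$ on $\mathcal R\cap\{|w|\ge R_0\}$. On this set, along a page,
\[
\partial_\varphi x=-My,\qquad\bigl|\partial_\varphi|J|\bigr|\le\tfrac12M|x|+O(\mu)|y|<M|y| .
\]
So $g_j$ is strictly monotone on each of the $2M$ arcs in which $\mathcal R$ meets a circle $|w|=\mathrm{const}$, and it has opposite signs at the two ends. Its zero set in $|w|\ge R_0$ therefore consists of $2M$ regular arcs running out to the points with $u=0$ and $x=1$. We take these as the marked points.

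On $|w|\le R_0$ first let $\nu=0$, which means $|u|=1$. As $\mu\to0$, $g_j$ converges in $C^1$ to
\[
x-1+(-1)^j\sqrt{1+y^2/4}.
\]
For odd $j$ the zero set of this limit consists of $M$ regular arcs, which join the directions of $b_k^-$ and $b_k^+$. For even $j$ it consists of $2M$ arcs from $w=0$, regular away from that point. Near $w=0$ on $\Pi_{2j}$ put $\varrho=|w|+\mu$. Then $J=1+O(\varrho^M)$ and $\theta=2\pi j/m+O(\varrho^M)$, so
\[
g_{2j}=\re q_j^\mu(w)+O(\varrho^{2M}),
\]
with the corresponding estimate for the gradient. By (S) we can fix $\mu$ so that in every page the zeros are regular and form the required matching. This persists for small $\nu>0$, and we fix such a $\nu$.

\step{Step 2: The matchings at the marked points}

The zero set of $f_*$ is now the graph underlying the book link, and it is regular away from the marked points. Near a marked point $b$, the functions $u$ and $\tau=x-1$ are coordinates on $S^3$, and
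\[
f_*=\tau+J(b)u^m+O\bigl(|u|^m(|u|+|\tau|)\bigr).
\]
The $2m$ edges at $b$ have the directions $\im(J(b)u^m)=0$. Choose $Q_b(u)=J(b)u^m+\dots$ of degree $m$ such that the curve $\im Q_b=0$ realises the matching prescribed at $b$. Let $h_b(w)$ be the holomorphic Lagrange polynomial of degree $2M-1$ that is $1$ at $b$ and $0$ at the other marked points. Put
\[
f=f_*+\sum_bh_b(w)\bigl(Q_b^\lambda(u)-J(b)u^m\bigr).
\]
Let $\varrho=|u|+\lambda$. Near $b$ the equation $\re f=0$ defines a smooth disc $\tau=O(\varrho^m)$, transverse to the circle $u=0$. On this disc
\[
\im f=\im Q_b^\lambda(u)+O(\varrho^{m+1}),
\]
again with the corresponding estimate for the gradient. By (S), the zeros of $f$ near $b$ are regular and form the prescribed matching in this disc when $\lambda$ is small. Away from the marked points $f$ converges to $f_*$ in $C^1$ as $\lambda\to0$. Hence $f$ defines the book link.

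Every term of $f$ is a polynomial in $u$ times a harmonic polynomial in $v$, and $\deg f\le2(m+M)$. \qed

\section{Optimality and further properties}\label{props}

We use Milnor's bound \cite{Mi}: a subset of $\R^N$ defined by polynomial equations of degree at most $k$ has total Betti number at most $k(2k-1)^{N-1}$.

\begin{prop}\label{genus}
If a polynomial map $f$ of degree $d$ defines a knot of genus $g$, then $g<8d^3$.
\end{prop}

\begin{proof}
By Sard's theorem we can multiply $f$ by a constant so that $0$ is a regular value of $\im f$ on $S^3$. The knot divides one component of the closed surface $\im f=0$ into two Seifert surfaces, according to the sign of $\re f$. So the first Betti number of this surface is at least $4g$. Stereographic projection from a point off the surface turns it into an algebraic surface in $\R^3$ of degree at most $2d$. Hence $4g\le2d(4d-1)^2<32d^3$.
\end{proof}

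This is the lower bound in Theorem \ref{main}. The next corollary shows that the upper bound is attained by every knot in a large class. Recall that a braid word is \emph{homogeneous} if each generator occurs with only one sign.

\begin{cor}
Let $K$ be a non-trivial knot of genus $g$ that is the closure of a homogeneous braid. The least degree of a polynomial map that defines $K$, semiholomorphic or not, is of order $g^{1/3}$, and also of order $n(K)^{1/3}$. For the $(p,q)$ torus knot it is of order $(pq)^{1/3}$.
\end{cor}

\begin{proof}
Let the $i$th generator occur $\ell_i$ times. Seifert's algorithm gives a fibre surface \cite{St}, so $2g=\sum_i(\ell_i-1)$. Crossings with $\ell_i=1$ are nugatory, and therefore $g\le\operatorname{cr}(K)\le4g$. Now apply Theorem \ref{main}. For torus knots, $2g=(p-1)(q-1)$.
\end{proof}

For the lower bound in Theorem \ref{harm} we count the components of the complement of a discriminant, as Orevkov and Kharlamov \cite{OK} do for plane curves.

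\begin{prop}
For $d\ge2$, harmonic semiholomorphic polynomials of degree at most $d$ define at most $\exp(Cd^2\log d)$ link types.
\end{prop}

\begin{proof}
These polynomials form a real vector space of dimension $N=2(d+1)^2$. Consider the pairs $(f,p)$ such that $p\in S^3$ is a zero of $f$ at which $p$, $\nabla\re f$ and $\nabla\im f$ are linearly dependent. They are given by seven real equations of degree at most $2d+1$. By B\'ezout's inequality, these equations define a subvariety of $\C^N\times\C^4$ of total degree at most $(2d+1)^7$. Its projection to $\C^N$ is not dense, by Sard's theorem, because the constant terms of $\re f$ and $\im f$ are free. So there is a non-zero real polynomial $\mathcal D$ of degree at most $(2d+1)^7$ that vanishes at every $f$ with a non-regular zero on $S^3$.

Milnor's bound for the hypersurface $t\,\mathcal D(f)=1$ in $\R^{N+1}$ shows that $\{\mathcal D\ne0\}$ has at most $(Cd^7)^{N+1}$ components. The link type is constant on each of them. Every $f$ that defines a link can be perturbed into one of them without changing that link.
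\end{proof}

The number of knots with crossing number $n$ is at least $e^{cn}$ for large $n$ \cite{ES}. One of them must therefore have $d^2\log d\ge cn$, which completes the proof of Theorem \ref{harm}.

It is only the combination of the two conditions that forces the larger degree. Every polynomial agrees on $S^3$ with a harmonic polynomial of no larger degree. So every link is also defined by a harmonic polynomial of degree $O(n^{1/3})$, which in general is not semiholomorphic.

Finally, we pass to ordinary space.

\begin{cor}
For every link $L$ there are $F_1,F_2\in\mathbb Z[x,y,z]$ of degree $O(n(L)^{1/3})$ whose common zero set in $\R^3$ is regular and isotopic to $L$.
\end{cor}

\begin{proof}
Regular zero sets are stable, so we may assume that the polynomial $f$ from Theorem \ref{main} has coefficients in $\mathbb Q(i)$ and that $f(1,0)\ne0$. Compose $f$ with the inverse of the stereographic projection from $(1,0)$, clear denominators, and take real and imaginary parts. This at most doubles the degree.
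\end{proof}

\end{document}
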